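\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand\defn[1]{{\bf #1}}
\newcommand\lie[1]{{\mathfrak #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\calO{{\mathcal O}}
\newcommand\calD{{\mathcal D}}
\newcommand\calE{{\mathcal E}}
\newcommand\calF{{\mathcal F}}
\newcommand\calH{{\mathcal H}}
\newcommand\calL{{\mathcal L}}
\newcommand\calN{{\mathcal N}}
\DeclareMathOperator\Orb{Orb}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Td{Td}
\DeclareMathOperator\codim{codim}

\begin{document}
\title{Nonabelian localization and Chern-Schwartz-MacPherson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson showed that the cone terms in Heckman's formula agree, up to a choice of regularization, with Duistermaat-Heckman measures of characteristic cycles. He asked for a nonabelian version, asked which invariant subvarieties contribute well-defined terms, and conjectured a sufficient condition.

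Let a reductive group act on a projective variety $X\subseteq\PP V$, smooth or not. We show that each term of Paradan's nonabelian localization formula for $X$ equals, with no regularization, the Duistermaat-Heckman measure of the characteristic cycle of a Kirwan stratum of $\PP V$, restricted over $X$. The proof rests on an exact criterion for such measures to be defined on a flag variety. This criterion proves Knutson's conjecture on flag varieties and, for tori, identifies all the effective characteristic cycles that can contribute there. For a torus acting on an arbitrary projective manifold we give a criterion using twisted polytopes, and show that the conjecture fails on the blowup of the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{The Duistermaat-Heckman measure of a cone (apr\`es \cite{Kn})}\label{sec:DH}

This section sets up notation. The constructions are those of \cite{Kn}, with two changes. The group need not be abelian, and we truncate the cotangent fibers so that all integrals are over compact spaces.

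Fix
\begin{itemize}
\item a connected complex reductive group $G$, with maximal compact subgroup $K$, irreducible representations $V_\lambda$, and a rational invariant inner product on $\lie k$;
\item a smooth projective $G$-variety $M$ of dimension $m$, with an ample equivariant line bundle $L$ of class $\omega\in H^2_K(M)$;
\item a closed invariant subvariety $X\subseteq M$ of dimension $n$, possibly singular.
\end{itemize}
A rational $G$-module is \defn{admissible} if each $V_\lambda$ occurs in it finitely often. For a virtual admissible module $E$ and an integer $d>0$, put
$$\Orb_d(E):=\sum_\lambda [E:V_\lambda]\,\dim V_\lambda\cdot\big(\text{uniform probability measure on }K\cdot(\lambda+\rho)/d\big).$$
Here $\rho$ is half the sum of the positive roots. This is a locally finite signed measure on $\lie k^*$.

\subsection{The compact case}

Let $Y$ be a smooth projective $G$-variety, $\alpha\in H^*_K(Y)$, and $\eta\in H^2_K(Y;\RR)$. Write $DH(\alpha,\eta)$ for the compactly supported distribution on $\lie k^*$ with Fourier transform $\int_Y\alpha\, e^\eta$. We keep the customary word ``measure'' for it. Signs are normalized so that a character $\chi$, regarded as a line bundle on a point, gives $\delta_\chi$.

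The derivative of $DH(\alpha,\eta)$ with respect to $\eta$, in a direction $\theta$, is $DH(\alpha\theta,\eta)$. If $Z$ is an invariant subvariety and $s>0$, then $DH([Z],s\eta)$ is $s^{\dim Z}$ times the pushforward of $DH([Z],\eta)$ under dilation by $s$.

We need the usual semiclassical limit, for virtual sheaves and for line bundles that may not be ample.

\begin{Lemma}\label{lem:limit}
Let $\kappa\in K^G(Y)$ have $\ch\kappa=\alpha+(\text{higher degree})$, with $\alpha\in H^{2c}_K(Y)$. For any equivariant line bundle $\calL$,
$$d^{\,c-\dim Y}\Orb_d\big(\chi(Y,\kappa\otimes\calL^d)\big)\longrightarrow DH(\alpha,c_1(\calL))$$
as distributions when $d\to\infty$.
\end{Lemma}

\begin{proof}
By Kirillov's character formula, the Fourier transform of $\Orb_d(E)$ at $\xi\in\lie k$ is $J(\xi/d)\,\mathrm{tr}_E\exp(\xi/d)$, where $|J|\le1$ and $J(0)=1$.

For a small fixed $\epsilon$ and $|\xi|\le\epsilon d$, our trace is $\int_Y\ch(\kappa)\Td(Y)e^{d\,c_1(\calL)}$ evaluated at $\xi/d$ \cite{BV}. After subtracting an exact polynomial form, we may assume that the $2p$-form part of $\ch(\kappa)\Td(Y)$ vanishes to order $\max(c-p,0)$ at $0\in\lie k$. That part contributes
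$$O\big(d^{\,\dim Y-p}\,|\xi/d|^{\max(c-p,0)}\big).$$
So the rescaled trace is $O((1+|\xi|)^c)$, uniformly in $d$. Its pointwise limit is $\int_Y\alpha\, e^{c_1(\calL)}$.

For $|\xi|>\epsilon d$ the same bound holds, because the cohomology groups have dimension $O(d^{\dim Y})$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Truncated cones}

Compactify the cotangent bundle to $\pi:\PP(T^*M\oplus\calO)\to M$, and let $\zeta=c_1(\calO(1))$ be the class of the divisor $\PP T^*M$ at infinity. All cycles in $T^*M$ below are $G$-invariant and conical. For such a cycle $C$, with closure $\overline C$, and for $h\ge0$, define
$$DH^{\le h}(C;X):=DH\big([\overline C]\,\pi^*[X],\ \omega+h\zeta\big).$$
We omit $X$ when $X=M$.

Let $\calF=\bigoplus_j\calF_j$ be a graded equivariant coherent sheaf on $T^*M$ whose support has dimension $e$, and let $C$ be its $e$-dimensional cycle. The module $\calF[t]$ defines a sheaf $\overline\calF$ on the compactification, with cycle $\overline C$. For $k\gg0$ we have $R\pi_*\overline\calF(k)=\bigoplus_{j\le k}\calF_j$. Lemma \ref{lem:limit} therefore gives
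\begin{equation}\label{eq:trunc}
DH^{\le h}(C;X)=\lim_{d\to\infty}\ d^{\,m-n-e}\Orb_d\Big(\sum_{j\le hd}\chi\big(M,\calF_j\otimes^{L}\calO_X\otimes L^d\big)\Big)
\end{equation}
for rational $h>0$, where $d$ runs over multiples of the denominator of $h$.

So $DH^{\le h}(C)$ is the mass lying below height $h$ in Knutson's measure $DH_{\CC^\times\times K}(C\subseteq T^*M,\omega_+)$ on $\RR\times\lie k^*$. The slice of that measure at height $h>0$ is
\begin{equation}\label{eq:slice}
\tfrac{\partial}{\partial h}DH^{\le h}(C)=DH([\PP C],\ \omega+h\zeta).
\end{equation}

Call $C$ \defn{proper over $X$} if, on each ball in $\lie k^*$, the distribution $DH^{\le h}(C;X)$ is independent of $h$ for $h\gg0$. We then write $DH(C;X)$ for its eventual value. When $X=M$ we just say \defn{proper}. This means that the support of Knutson's measure projects properly to $\lie k^*$, and $DH(C)$ is the pushforward. The zero section is always proper, and $DH([M];X)$ is the ordinary Duistermaat-Heckman measure $DH_K(X,\omega)$.

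\section{Characteristic cycles and local cohomology}\label{sec:cc}

\subsection{Additivity}

Let $A\subseteq M$ be invariant and locally closed. The local cohomology sheaves $\calH^i_A:=\calH^i_A(\calO_M)$ are equivariant holonomic $\calD_M$-modules. Write $CC$ for the characteristic cycle, and set
$$csm(A):=\sum_i(-1)^i\,CC(\calH^i_A).$$
For smooth $A$ this is the cycle written $(-1)^{\codim A}cc(A\subseteq M)$ in \cite{Kn}. Its class is the Chern-Schwartz-MacPherson class of $A$.

The assignment $1_A\mapsto csm(A)$ extends to an isomorphism from constructible functions on $M$ to conical Lagrangian cycles in $T^*M$ \cite{Gi,KS}. Hence a finite decomposition $M=\coprod A$ gives an equality of cycles
\begin{equation}\label{eq:add}
\sum_A csm(A)=[M].
\end{equation}
To turn this into a localization formula, we need the summands to be proper.

\subsection{The null cone}

Until \S\ref{ssec:general}, we assume that $M$ is a flag variety of a semisimple adjoint group $H$, and that $G$ acts through an arbitrary homomorphism $G\to H$. Projective spaces are allowed, so this puts no restriction on $X$, once its polarization is very ample.

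The moment map $\Psi:T^*M\to\lie h^*$ makes $T^*M$ a closed subvariety of $M\times\lie h^*$. Define the \defn{null cone}
$$\calN:=\big\{y\in T^*M:\ F(\Psi(y))=0\text{ for all homogeneous }F\in\CC[\lie h^*]^G\text{ of positive degree}\big\}.$$

Let $\calF$ be a coherent sheaf on $T^*M$. Serre's theorem over the affine base $\lie h^*$ says that, for $d\gg0$, the sheaf $\calF\otimes L^d$ is globally generated and has no higher cohomology. In particular, when $\calF$ is graded the vanishing is uniform in the degree $j$.

\begin{Lemma}\label{lem:linear}
Let $\calF$ be a graded equivariant coherent sheaf supported in $\calN$. There is a constant $c$ such that, for $d\gg0$, the representation $V_\lambda$ can occur in $\Gamma(M,\calF_j\otimes L^d)$ only if $j\le c(1+d+|\lambda|)$.
\end{Lemma}

\begin{proof}
The module $Q=\bigoplus_{d\ge d_0}\Gamma(T^*M,\calF\otimes L^d)$ is finitely generated over
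$$R=\CC[\lie h^*]\otimes\bigoplus_{d\ge0}\Gamma(M,L^d).$$
Let $U\le G$ be a maximal unipotent subgroup. Then $R^U$ is a finitely generated algebra, and $Q^U$ is a finitely generated module over it \cite{Gr}. Both are graded by $(\lambda,d,j)$. So $Q^U$ has a finite filtration whose subquotients are shifts of graded domains $R^U/\lie q$, with each $\lie q$ containing the annihilator of $Q^U$.

The degrees occurring in one such domain form a finitely generated semigroup. Suppose that the cone it spans contains $(0,0,1)$. Then the domain has a nonzero element of degree $(0,0,j)$ with $j>0$. This element comes from $\CC[\lie h^*]^G$, so it vanishes on the support of $\calF$ and acts nilpotently on $Q$. It thus lies in the prime $\lie q$, a contradiction.

Each of these finitely many closed cones therefore satisfies an inequality $j\le c(d+|\lambda|)$. Enlarging $c$ takes care of the shifts.
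\end{proof}

\begin{Lemma}\label{lem:proper}
A cycle supported in $\calN$ is proper over every $X$. Conversely, an effective cycle that is proper is supported in $\calN$.
\end{Lemma}

\begin{proof}
For the first claim we may take $C$ irreducible. Resolve $\calO_X$ by a finite complex $\calE_\bullet$ of equivariant vector bundles, and apply lemma \ref{lem:linear} to each $\calO_C\otimes\calE_k$. A fixed ball in $\lie k^*$ only sees weights with $|\lambda|=O(d)$, and these only occur for $j=O(d)$. So on that ball the right side of (\ref{eq:trunc}) does not depend on $h$ once $h$ is large. Continuity in $h$ extends this from rational to real $h$.

For the converse, Serre vanishing and (\ref{eq:trunc}) show that $DH^{\le h}(C)$ increases with $h$ for every irreducible $C$. There is thus no cancellation in an effective cycle, and it suffices to show that an irreducible $C\not\subseteq\calN$ is not proper.

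Choose an invariant $F$ of degree $k>0$ that is nonzero on $C$. Let $h\ge1$ be an integer and let $k$ divide $d$. Multiplication by $F^{(h-1)d/k}$ embeds the part of $\Gamma(C,L^d)$ in degrees $(d,2d]$ into the part in degrees $(hd,(h+1)d]$. Therefore
$$DH^{\le h+1}(C)-DH^{\le h}(C)\ \ge\ DH^{\le2}(C)-DH^{\le1}(C).$$
The right side is a compactly supported positive measure. It is nonzero by (\ref{eq:slice}), since $\PP C\ne\emptyset$ and $\omega+h\zeta$ is ample for $h>0$. So $C$ is not proper.
\end{proof}

\subsection{Which subsets give terms}

The next theorem answers, on flag varieties, the question that closes \cite{Kn}, and it computes the resulting measures. The link between admissibility and the position of a characteristic variety is familiar from branching problems \cite{Ko}. The use of local cohomology to obtain character formulas goes back to \cite{Ke}.

\begin{Theorem}\label{thm:criterion}
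Let $A$ be an invariant locally closed subset of the flag variety $M$. The following are equivalent:
\begin{enumerate}
\item each cycle $CC(\calH^i_A)$ is proper;
\item each cycle $CC(\calH^i_A)$ is supported in $\calN$;
\item $H^*_A(M,L^d)$ is admissible for all $d\gg0$.
\end{enumerate}
If they hold, then for every $X$ the modules $H^*_{A\cap X}(X,L^d)$ are admissible for $d\gg0$, the cycle $csm(A)$ is proper over $X$, and
\begin{equation}\label{eq:main}
DH(csm(A);X)=\lim_{d\to\infty}d^{-n}\Orb_d\Big(\sum_i(-1)^iH^i_{A\cap X}(X,L^d)\Big).
\end{equation}
\end{Theorem}

\begin{proof}
Conditions (1) and (2) are equivalent by lemma \ref{lem:proper}.

Give each $\calH^i_A$ an invariant good filtration, with associated graded sheaf $\calF^i$. Let $\calE$ be an equivariant vector bundle on $M$. For $d\gg0$, no $\calF^i_j\otimes\calE\otimes L^d$ has higher cohomology, and so neither does $\calH^i_A\otimes\calE\otimes L^d$. The local-to-global spectral sequence then degenerates. Since $G$ is reductive, we get isomorphisms of $G$-modules
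\begin{equation}\label{eq:gr}
H^i_A(M,\calE\otimes L^d)\ \cong\ \Gamma(M,\calH^i_A\otimes\calE\otimes L^d)\ \cong\ \bigoplus_j\Gamma(M,\calF^i_j\otimes\calE\otimes L^d).
\end{equation}
With lemma \ref{lem:linear}, this shows that (2) implies (3).

Suppose (2) fails. Then some invariant $F$ of positive degree is nonzero at a point of the support of some $\calF^i$. For $d\gg0$, global generation gives a section $s$ of $\calF^i\otimes L^d$ that is nonzero at this point. We can take $s$ homogeneous and inside one isotypic component. The sections $F^ks$ are then nonzero, have distinct degrees, and lie in that same component. So (3) fails.

Now assume (2), and let $\calE_\bullet$ resolve $\calO_X$ as before. The modules (\ref{eq:gr}) for $\calE=\calE_k$ are admissible. They form the first page of a spectral sequence converging to $H^*_A(M,\calO_X\otimes L^d)=H^*_{A\cap X}(X,L^d)$. Hence the latter is admissible, with Euler characteristic
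$$\sum_i(-1)^i\sum_j\chi\big(M,\calF^i_j\otimes^L\calO_X\otimes L^d\big).$$
Fix a ball in $\lie k^*$. By lemma \ref{lem:linear}, there is an integer $h$ such that the terms with $j>hd$ contribute nothing to $\Orb_d$ on this ball. Now apply (\ref{eq:trunc}) to each $\calF^i$, with $e=m$.
\end{proof}

\section{The main theorem: the geometry of Paradan's terms}\label{sec:main}

Let $M=\coprod_\beta S_\beta$ be the Kirwan stratification, that is, the Morse stratification for the norm-square of the moment map. The stratum $S_0$ is the semistable locus, and the $S_\beta\cap X$ are the Kirwan strata of $X$.

We use the following facts from \cite[\S\S12--13]{Ki}. Each $S_\beta$ is smooth. It comes with a cocharacter $\sigma$ of $G$, and we write $P_\beta=G_\beta U_\beta$ for the corresponding parabolic subgroup.
\begin{itemize}
\item $S_\beta\cong G\times_{P_\beta}Y_\beta$, where $Y_\beta$ is the attracting set of an open subset $Z_\beta$ of the fixed locus $M^\sigma$. The retraction $Y_\beta\to Z_\beta$ is affine.
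\item $Z_\beta$ has a projective good quotient by $G_\beta$.
\item Along $Z_\beta$, the weights of $\sigma$ on the normal bundle $\nu$ of $S_\beta$ are negative.
\end{itemize}

Following Witten \cite{Wi}, Paradan wrote the Duistermaat-Heckman measure of a manifold \cite{P1}, and its Riemann-Roch character \cite{P2}, as sums with one term for each $\beta$. In the algebraic form of this decomposition \cite{Te,TW}, the $\beta$ term of the character of $L^d$ is the Euler characteristic of local cohomology along the $\beta$ stratum. We work with that form, which also makes sense for singular $X$. Thus we define \defn{Paradan's term} to be the semiclassical limit
$$\mathcal P_\beta(X):=\lim_{d\to\infty}d^{-n}\Orb_d\Big(\sum_i(-1)^iH^i_{S_\beta\cap X}(X,L^d)\Big).$$
For example, suppose that $X$ is smooth and $G$ acts freely on its semistable locus. Then the multiplicity of $V_\lambda$ in the $\beta=0$ term is a Riemann-Roch number of the quotient $X/\!/G$.

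Terms of localization formulas have been realized on noncompact manifolds in \cite{GGK,Wo,HK}, with a separate space for each term. In the theorem below they all come from algebraic cycles in one space, and these cycles add up to its zero section.

\begin{Theorem}\label{thm:main}
Let $G$ act on a flag variety $M$, for instance $\PP V$, and let $X\subseteq M$ be any closed invariant subvariety. For every $\beta$, the cycle $csm(S_\beta)$ is supported in $\calN$ and is proper over $X$. The limit defining $\mathcal P_\beta(X)$ exists, and
$$\mathcal P_\beta(X)=DH(csm(S_\beta);X).$$
Consequently the identity of cycles $[M]=\sum_\beta csm(S_\beta)$ becomes, term by term, the nonabelian localization formula $DH_K(X,\omega)=\sum_\beta\mathcal P_\beta(X)$.
\end{Theorem}

The support statement is an analogue of Lusztig's theorem that his sheaves on quiver representations have nilpotent singular support \cite{Lu}.

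\begin{proof}
By theorem \ref{thm:criterion} and (\ref{eq:add}), it is enough to show that $H^*_{S_\beta}(M,L^d)$ is admissible. We do this with the weight estimate of \cite{Te}, treating one connected component of $S_\beta$ at a time.

Work in an invariant open set in which $S_\beta$ is closed. There the only nonzero local cohomology sheaf of $L^d$ has an exhaustive filtration with subquotients
$$\Sym^k\nu\otimes\det\nu\otimes L^d,\qquad k\ge0.$$
Taking $G$-invariants on $G\times_{P_\beta}Y_\beta$ amounts to taking $P_\beta$-cohomology on $Y_\beta$. The latter is computed by the $G_\beta$-invariants in the Lie algebra cochain complex of $\lie u_\beta$. So the multiplicity of $V_\lambda$ in $H^*_{S_\beta}(M,L^d)$ is at most
$$\sum_{k\ge0}\dim H^*\big(Y_\beta,\ \Sym^k\nu\otimes\calE\big)^{G_\beta},\qquad \calE=\det\nu\otimes L^d\otimes V_\lambda^*\otimes{\textstyle\bigwedge}\lie u_\beta^*.$$

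Push $\Sym^k\nu\otimes\calE$ forward to $Z_\beta$ and split it into weight spaces for $\sigma$. Only weight $0$ can contribute invariants. Nonconstant homogeneous functions on the fibers of $Y_\beta\to Z_\beta$ have negative weight. Hence each weight space is coherent, and all weights are at most $w-k$, where $w$ is the largest weight of $\calE|_{Z_\beta}$. So the terms with $k>w$ vanish.

Each remaining term is the invariant cohomology of a coherent sheaf on $Z_\beta$. This is the cohomology of a coherent sheaf on the projective variety $Z_\beta/\!/G_\beta$, so it is finite-dimensional.
\end{proof}

\subsection*{Example: Clebsch-Gordan}

Let $G=SL_2$ act on $X=M=\PP^1\times\PP^1$, with $L=\calO(a,b)$ and $a>b>0$. The strata are the diagonal $\Delta$ and its complement. Writing $C\Delta$ for the conormal bundle,
$$csm(M\setminus\Delta)=[M]+[C\Delta],\qquad csm(\Delta)=-[C\Delta].$$
The degree $j$ part of $\Gamma(C\Delta,L^d)$ is $V_{(a+b)d+2j}$. So at height $h$, the measure of $C\Delta$ sits on the single coadjoint orbit of radius $a+b+2h$. Theorem \ref{thm:main} writes the Clebsch-Gordan interval $[a-b,a+b]$ as the half-line starting at $a-b$, minus the half-line starting at $a+b$.

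For the maximal torus, the slices of $C\Delta$ are ever longer intervals around $0$. So this cycle is proper for $G$ but not for its torus, which is the difficulty anticipated in \cite{Kn}.

\section{Knutson's conjecture and other extensions}\label{sec:conj}

Let $A\subseteq M$ be a smooth irreducible locally closed subvariety, invariant under a torus $T$, with conormal bundle $CA$. The conjecture at the end of \cite{Kn} says that $csm(A)$ is proper under two hypotheses:
\begin{enumerate}
\item[(i)] $\overline A\setminus A$ is the support of an ample Cartier divisor on $\overline A$;
\item[(ii)] some nonempty invariant open subset of $CA$ has a complete quotient by $T$.
\end{enumerate}

\subsection{Flag varieties}

On a flag variety the conjecture holds for every reductive group, under weaker hypotheses, and it has a converse.

\begin{Corollary}\label{cor:affine}
Let $A$ be a smooth irreducible affine invariant subvariety, locally closed in a flag variety $M$. Then $csm(A)$ is proper if and only if every $G$-invariant regular function on $CA$ is constant. In particular, Knutson's conjecture is true on flag varieties.
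\end{Corollary}

\begin{proof}
Since $A$ is smooth and affine, $\calH^i_A$ vanishes unless $i=\codim A$. So $csm(A)$ is effective up to sign, and its properness is condition (1) of theorem \ref{thm:criterion}.

Let $\nu$ be the normal bundle of $A$. Filter as in the proof of theorem \ref{thm:main}, and use affineness again. We find that, as $G$-modules,
$$H^{\codim A}_A(M,L^d)\cong\Gamma(CA,\det\nu\otimes L^d).$$
This is a nonzero, finitely generated, torsion-free module over $\calO(CA)$. Its isotypic components are therefore finitely generated and torsion-free over $\calO(CA)^G$. So they are all finite-dimensional exactly when $\calO(CA)^G=\CC$.

Finally, (i) makes $A$ affine, and (ii) forces invariant functions on $CA$ to be constant.
\end{proof}

By lemma \ref{lem:proper}, $\varphi\mapsto DH(csm(\varphi);X)$ is an additive function on the group
$$\mathcal C:=\{\text{invariant constructible functions }\varphi\text{ with }csm(\varphi)\text{ supported in }\calN\}.$$
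Every linear relation in $\mathcal C$ thus gives an identity of measures for every $X$. Moreover $\mathcal C$ contains every invariant $\varphi$ whose cycle is proper and effective up to sign. We can describe this group.

\begin{Corollary}\label{cor:classify}
The group $\mathcal C$ has finite rank. If $G$ is a torus, $\mathcal C$ is spanned by the indicator functions of the Bia\l ynicki-Birula cells in $M$ for all cocharacters of $G$, generic or not.
\end{Corollary}

\begin{proof}
A cocharacter $\sigma$ of $G$ defines a parabolic subgroup $Q_\sigma\le H$. Its finitely many orbits on $M$ are the cells of $\sigma$. The annihilator $\lie q_\sigma^\perp$ is the positive weight part of $\lie h^*$, and $\Psi^{-1}(\lie q_\sigma^\perp)$ is the union of the conormal bundles of these cells. By the Hilbert-Mumford criterion, $\calN$ is the union of finitely many sets $G\cdot\Psi^{-1}(\lie q_\sigma^\perp)$.

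Let $\Lambda$ be the set of covectors in $\calN$ that annihilate the tangent spaces to $G$-orbits. It supports $csm(\varphi)$ for every $\varphi\in\mathcal C$. The tautological $1$-form vanishes on conormal bundles, and it vanishes along $G$-orbits at points of $\Lambda$. Hence $\Lambda$ is isotropic, and it contains only finitely many irreducible Lagrangian subvarieties. So $\mathcal C$ has finite rank.

If $G$ is a torus, these subvarieties are exactly the closures of the conormal bundles of the cells. For each $\sigma$, the map $csm$ is unitriangular, up to signs, from the indicator functions of the $Q_\sigma$-orbits to their conormal varieties. This gives the second claim.
\end{proof}

In particular, theorem \ref{thm:criterion} applies to the cells of $\PP V$ for a generic cocharacter of a torus. Let $X\subseteq\PP V$ be smooth with isolated fixed points. Each cell of $\PP V$ meets $X$ in a disjoint union of cells of $X$. Along the cell of $p$, the local cohomology of $L^d$ lies in degree $\dim T_p^-$ and has the character of
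$$L^d|_p\otimes\det T_p^-\otimes\Sym\big((T_p^+)^*\oplus T_p^-\big),$$
where $T_p^\pm$ are the attracting and repelling parts of $T_pX$. So (\ref{eq:main}) returns Heckman's cone terms themselves, and no Fourier equivalence is needed.

\subsection{Arbitrary projective manifolds}\label{ssec:general}

Now let $M$ be any smooth projective variety, and let $G=T$ be a torus. We write $\lie t$ for the Lie algebra of its compact form. The class $\zeta$ may fail to be nef, so the slices (\ref{eq:slice}) are signed measures.

For $y\in\PP T^*M$, let $\Pi(y)\subset\lie t^*$ be the support of $DH([\overline{Ty}],\zeta)$. Since $\overline{Ty}$ is toric, $\Pi(y)$ is the support of a twisted polytope in the sense of \cite{KT}. It is determined by the weights of $\calO(1)$ at the fixed points of $\overline{Ty}$, together with the fan.

\begin{Theorem}\label{thm:twisted}
Let $\Lambda\subseteq T^*M$ be closed, invariant and conical. Every invariant conical subvariety of $\Lambda$ is proper if and only if $0\notin\Pi(y)$ for all $y\in\PP\Lambda$. In particular, $csm(A)$ is proper whenever its support satisfies this condition.
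\end{Theorem}

\begin{proof}
Let $W\subseteq H^2_T(\PP T^*M;\RR)$ be spanned by $\omega$, $\zeta$ and $\lie t^*$. Adding an element of $\lie t^*$ to $\eta$ translates $DH(\alpha,\eta)$ by that element.

Say that an invariant subvariety $Z\subseteq\PP T^*M$ \defn{avoids the origin} if $DH([Z],\eta)$ vanishes on a fixed neighborhood of $0$ for all $\eta\in W$ near $\zeta$. In that case, by scaling, $DH([Z],\omega+h\zeta)$ vanishes on a ball of radius proportional to $h$ for $h\gg0$. So the cone over $Z$ is proper, by (\ref{eq:slice}).

Suppose that all smaller invariant subvarieties of $Z$ avoid the origin. Let $S\le T$ be the kernel of the action on $Z$, and let $r=\dim T/S$. Each $\eta\in W$ has a weight $\eta|_{\lie s}\in\lie s^*$ along $Z$, and $DH([Z],\eta)$ lives on the translate of $\lie s^\perp$ lying over this weight. If $\zeta|_{\lie s}\ne0$, then $Z$ avoids the origin.

Otherwise $\zeta$ lies in $W_0:=\{\eta\in W:\eta|_{\lie s}=0\}$. Let $\theta\in W_0$ be rational. Some multiple of $\theta$ is the class of a line bundle on which $S$ acts trivially over $Z$. Since $T/S$ acts generically freely on $Z$, this bundle has an invariant rational section there. Thus $\theta\cdot[Z]$ is a combination of classes of smaller invariant subvarieties.

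It follows that, for $\eta\in W_0$ near $\zeta$, all derivatives of $DH([Z],\eta)$ along $W_0$ vanish near the origin. These include the translations along $\lie s^\perp$. So near the origin
$$DH([Z],\eta)=a\cdot(\text{Lebesgue measure on }\lie s^\perp),$$
with $a$ independent of $\eta$. Scaling $\eta$ by $s$ multiplies $a$ by $s^{\dim Z-r}$. Hence $a=0$ unless $\dim Z=r$, that is, unless $Z$ is an orbit closure $\overline{Ty}$. In that case $a\ne0$ exactly when $0\in\Pi(y)$. Every $\eta\in W$ near $\zeta$ is a small translate of a class in $W_0$, so $Z$ avoids the origin whenever $a=0$.

If no $\Pi(y)$ contains $0$, induction on dimension now shows that every invariant subvariety of $\PP\Lambda$ avoids the origin.

Conversely, among the $y\in\PP\Lambda$ with $0\in\Pi(y)$, choose one whose orbit has least dimension. By the induction just made, the smaller invariant subvarieties of $Z=\overline{Ty}$ avoid the origin. So the analysis above applies to $Z$, with $\zeta\in W_0$ and $a\ne0$. Choose $\chi\in\lie t^*$ with $\omega-\chi\in W_0$. Then $\chi$ lies in the support of $DH([Z],\omega+h\zeta)$ for all large $h$, and the cone over $Z$ is not proper.
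\end{proof}

\subsection{A counterexample}

Let $T=\CC^\times$ act on $\PP^2$ with tangent weights $\pm1$ at a fixed point, and let $M$ be the blowup of that point. The exceptional curve $E$ has two fixed points $p$ and $q$. The weights along $E$ and normal to $E$ are $(2,-1)$ at $p$ and $(-2,1)$ at $q$.

Take $A=E\setminus\{q\}$. Hypothesis (i) holds, since $q$ is ample on $E$. The conormal bundle $CA$ is $\CC^2$ with weights $2$ and $1$. Removing its origin leaves an open set with quotient $\PP^1$, so (ii) holds as well. We have
$$-csm(A)=[CE]+[T_q^*M],$$
and the slices of the two components can be read off.
\begin{itemize}
\item On $\PP(CE)\cong E$, the class $\zeta$ is that of the normal bundle. It has degree $-1$ and weights $\pm1$. Its measure has density $-1/2$ on $[-1,1]$.
\item On $\PP(T_q^*M)$, the class $\zeta$ has degree $1$ and weights $-2$ and $1$. Its measure has density $1/3$ on $[-2,1]$.
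\end{itemize}
Replacing $\zeta$ by $\omega+h\zeta$, for large $h$, stretches these intervals by $h$, moves their endpoints a bounded amount, and preserves the densities. So on any bounded set, the slice (\ref{eq:slice}) of $-csm(A)$ has density $-1/6$ for all large $h$. Thus $csm(A)$ is not proper, and the conjecture is false for this $M$.

For a suitable linearization, $A$ is a Kirwan stratum of $M$. The ambient flag variety in theorem \ref{thm:main} is therefore necessary: for a general manifold $X$, the statement fails if one uses characteristic cycles in $T^*X$.

\medskip

Two things are left open. When a cycle has components of both signs, their measures can cancel at infinity. Our conditions are then sufficient for properness, but we have not shown them necessary. Also, the spanning statement in corollary \ref{cor:classify} covers only tori.

\begin{quote}
Q. For nonabelian $G$, is $\mathcal C$ spanned by the pushforwards of the constant function along the maps $G\times_{P_\sigma}Y\to M$? Here $\sigma$ runs over cocharacters of $G$, the group $P_\sigma\le G$ is the associated parabolic, and $Y$ runs over the cells of $\sigma$.
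\end{quote}

\end{document}
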